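\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ptop}{{\widehat{P}}}
\newcommand{\Chow}{\mathrm{H}_{\Ptop}}
\newcommand{\Chowdual}{\mathrm{H}_{\Ptop^\ast}}
\newcommand{\Chowaug}{\mathrm{H}^{\mathrm{aug}}_{\Ptop}}
\newcommand{\tChow}{\widetilde{\mathrm{H}}_{\Ptop}}
\newcommand{\tChowdual}{\widetilde{\mathrm{H}}_{\Ptop^\ast}}
\newcommand{\tChowaug}{\widetilde{\mathrm{H}}^{\mathrm{aug}}_{\Ptop}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\Dfn}[1]{\emph{\bfseries #1}}

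\title[Chow polynomials alternate at the Eulerian roots]{Chow polynomials of $h$-positive simplicial posets\\ alternate in sign at the Eulerian roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hoster and Stump on real-rootedness and interlacing for Chow polynomials of simplicial posets with positive $h$-vector.
It determines the signs of these polynomials at suitable points, and uses only the intermediate value theorem and the continuity of roots.
\end{abstract}

\maketitle

\section{Main Results}

Fix a finite graded \Dfn{simplicial poset} $P$ of rank $n\geq 1$, so $P$ has a least element and every maximal interval is a boolean lattice of rank $n$.
Write $f_{i-1}$ for the number of its elements of rank $i$, and define its $h$-vector by
\begin{equation}\label{eq:h}
  \sum_{k=0}^n h_k\,X^kY^{n-k}=\sum_{i=0}^n f_{i-1}\,X^i(Y-X)^{n-i}\,.
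\end{equation}
In particular $h_0=1$. The $h$-vector is called \Dfn{positive} if all $h_k\geq 0$.
We write $\Ptop$ for $P$ with a new greatest element, $\Ptop^\ast$ for the dual of $\Ptop$, and $[n]=\{1,\dots,n\}$.
For $T\subseteq[n]$, let $\alpha(T)$ count the chains in $P$ with set of ranks $T$, and put $\beta(S)=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\alpha(T)$.
As in~\cite{FMV,HS}, the \Dfn{Chow polynomials} of $\Ptop$ and $\Ptop^\ast$ and the \Dfn{augmented Chow polynomial} of $\Ptop$ are
\begin{align*}
  \Chow(x)&=\sum_{1\notin S}\beta(S)\,x^{|S|}(1+x)^{n-2|S|}\,,\\
  \Chowdual(x)&=\sum_{n\notin S}\beta(S)\,x^{|S|}(1+x)^{n-2|S|}\,,\\
  \Chowaug(x)&=\sum_{S}\beta(S)\,x^{|S|}(1+x)^{n+1-2|S|}\,,
\end{align*}
where $S$ runs over the subsets of $[n]$ without two consecutive elements.
Dualizing replaces each rank $s$ by $n+1-s$. This explains the second formula, and it shows that $\Ptop$ and $\Ptop^\ast$ have the same augmented Chow polynomial.
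The three polynomials are monic of degrees $n$, $n$ and $n+1$, and have constant term $1$.

We give a new proof of the following two results of Hoster and Stump.

\begin{theorem}[{\cite[Theorem~1.1]{HS}}]\label{thm:main}
If $P$ has a positive $h$-vector, then $\Chow(x)$ and $\Chowaug(x)$ have only real roots.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.2]{HS}}]\label{thm:dual}
If $P$ has a positive $h$-vector, then $\Chowdual(x)$ has only real roots, and they interlace the roots of $\Chowaug(x)$.
\end{theorem}

The idea is as follows.
We move the negative axis to the interval $0<v<1$ and consider polynomials $\Phi_\ba(v)$ with a parameter $\ba\in[0,1]^n$.
Their signs alternate at points that do not depend on $\ba$, namely the endpoints and the images of the roots of the Eulerian polynomial.
Both Chow polynomials turn out to be nonnegative combinations of the $\Phi_\ba(v)$, in which the weights and the parameters depend on $v$.
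This dependence does not matter when one evaluates at a single point, so the Chow polynomials alternate in sign as well.
One more sign evaluation, at the roots of $\Chowdual$, settles the augmented case and the interlacing together.

\begin{example}\label{ex:U34}
We use the running example of~\cite{HS}, where $P$ consists of the subsets of $[4]$ with at most two elements, and $\Ptop$ is the lattice of flats of the uniform matroid $U_{3,4}$.
Here $n=2$, the $f$-vector is $(1,4,6)$, the $h$-vector is $(1,2,3)$, and
\[
  \Chow=1+7x+x^2,\qquad \Chowdual=1+5x+x^2,\qquad \Chowaug=(1+x)(1+10x+x^2)\,.
\]
The first two polynomials are negative at the root $-1$ of the Eulerian polynomial $1+x$.
\end{example}

\begin{remark}
The hypothesis on the $h$-vector cannot simply be dropped, as was proposed in~\cite[Conjecture~1.5]{HS}.
For the face poset of two disjoint tetrahedra, $\beta$ takes the values $11,7,1,-1$ on $\{2\},\{3\},\{4\},\{2,4\}$.
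Hence $\Chow=(1+x)^4(1+19y-y^2)$ with $y=x/(1+x)^2$.
The last factor has a root $y>19$, whereas $y\leq 1/4$ for real $x\neq-1$.
\end{remark}

The following earlier work is closest to ours. None of it is needed in the proof.

\subsubsection*{Proofs by interlacing sequences}
Hoster and Stump~\cite{HS} pass to $\gamma$-polynomials, expand these in descent enumerators of restricted permutations, and show by induction that a diagram with three rows of such enumerators is interlacing.
Br\"and\'en and Vecchi~\cite{BV2} treat Chow polynomials of totally nonnegative matrices, using sequences that also interlace their reciprocals.
Uniform matroids had been settled in~\cite{FMSV,BV1}.
The proof below needs neither interlacing sequences nor $\gamma$-polynomials, and its induction concerns one polynomial at a time.

\subsubsection*{The Eulerian and derangement transformations}
Up to our change of variable, the polynomials $\Theta(0,u)$ and $\Theta(v,1)$ in Lemma~\ref{lem:formulas} are the Eulerian and derangement transforms of $\sum_i f_{i-1}x^i$.
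Athanasiadis~\cite[Theorem~1.1]{Ath} and Br\"and\'en and Solus~\cite[Corollary~3.7]{BS} proved that these transforms are real-rooted and interlace with Eulerian polynomials.
Their link to Chow polynomials appears in~\cite{FMSV,BV1,BV2}.

\subsubsection*{The subdivision operator}
Our operator $L$ is, up to the sign of the variable, the subdivision operator behind the theorem of Brenti and Welker~\cite{BW} on barycentric subdivisions.
The location and monotonicity of roots in Theorem~\ref{thm:roots} are essentially due to Br\"and\'en~\cite{Bra06}, see also~\cite[Section~7.7]{Bra15}. We include a direct proof.
What we add is the form of Lemma~\ref{lem:formulas}, which makes these facts applicable to Chow polynomials.

\subsubsection*{Chow polynomials as specializations}
Stump~\cite{Stu} obtains Chow polynomials from the Poincar\'e-extended $\mathbf{ab}$-index by setting its parameter $y$ equal to $-x$.
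The double role of $v$ below, as variable and as parameter, is in the same spirit.

\section{Roots and signs of real polynomials}

From now on, $v$ is a variable and
\[
  u=1-v\,.
\]
For a monic polynomial $g(x)$ of degree $d$ with $g(0)=1$, we put $\widetilde g(v)=u^d\,g(-v/u)$.
This is a polynomial of degree at most $d$ with
\begin{equation}\label{eq:ends}
  \widetilde g(0)=1\qquad\text{and}\qquad \widetilde g(1)=(-1)^d\,.
\end{equation}
The map $v\mapsto -v/u$ is a decreasing bijection from $(0,1)$ to $(-\infty,0)$.
It sends the roots of $\widetilde g$ in $(0,1)$ to the negative roots of $g$ and preserves multiplicities.
It therefore suffices to prove the theorems for $\tChow$, $\tChowdual$ and $\tChowaug$, with all roots in $[0,1]$.
We do so with the following standard test.

\begin{lemma}\label{lem:signs}
Let $\tau_0<\dots<\tau_d$, and let $g\in\RR[v]$ be nonzero of degree at most $d$ with $(-1)^jg(\tau_j)\geq0$ for all $j$.
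Then $g$ has $d$ real roots $\rho_1,\dots,\rho_d$, counted with multiplicity, and
\[
  \tau_0\leq\rho_1\leq\tau_1\leq\dots\leq\rho_d\leq\tau_d\,.
\]
If no $g(\tau_j)$ is zero, these inequalities are strict.
\end{lemma}

\begin{proof}
If no $g(\tau_j)$ is zero, this is the intermediate value theorem.
In general, choose $\tau_j'\in(\tau_{j-1},\tau_j)$ and apply this case to $g+\varepsilon\prod_{j=1}^d(\tau_j'-v)$ with $\varepsilon>0$.
Then let $\varepsilon\to0$ along a sequence on which all $d$ roots converge.
\end{proof}

\section{A family of polynomials with monotone roots}

Let $m$ be another variable. Define an $\RR[v]$-linear map $L\colon\RR[v][m]\to\RR[v]$ by
\begin{equation}\label{eq:L}
  \sum_{i\geq0}L(m^i)\,\frac{z^i}{i!}=L(e^{mz})=\frac{1}{u+ve^z}=\frac1{1+v(e^z-1)}\,.
\end{equation}
Thus $L(1)=1$, $L(m)=-v$ and $L(m^2)=2v^2-v$.
Since $uL(e^{mz})+vL(e^{(m+1)z})=1$, we have
\begin{equation}\label{eq:shift}
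  u\,L(m^i)=-v\,L\big((m+1)^i\big)\qquad\text{for }i\geq1\,.
\end{equation}
For $\ba=(a_1,\dots,a_n)$, set
\[
  \Phi_\ba(v)=L\big((m+a_1)\cdots(m+a_n)\big)\,.
\]
The poset enters through the polynomials
\begin{equation}\label{eq:theta}
  \Theta(a,b)=\sum_{k=0}^n h_k\,L\big((m+a)^k(m+b)^{n-k}\big)
  =\sum_{i=0}^n f_{i-1}\,L\big((m+a)^i\big)\,(b-a)^{n-i}\,,
\end{equation}
where $a,b\in\RR[v]$, and the second equality is~\eqref{eq:h}.
By $\RR[v]$-linearity, the value of $\Theta(a,b)$ at a real number $v$ is $\sum_k h_k\Phi_\ba(v)$, where the $k$-th parameter $\ba$ has $k$ entries $a(v)$ and $n-k$ entries $b(v)$.

\begin{lemma}\label{lem:formulas}
For every simplicial poset $P$ of rank $n$,
\begin{align*}
  \tChow&=u\,\Theta(v,1)+v\,\Theta(v,0)\,,\\
  \tChowdual&=u\,\Theta(0,u)+v\,\Theta(1,u)\,,\\
  \tChowaug&=u^2\,\Theta(0,u)-v^2\,\Theta(1,u)\,.
\end{align*}
\end{lemma}

\begin{proof}
View $s\in S$ as the domino $\{s-1,s\}$.
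The three sums in Section~1 then run over sets of disjoint dominoes in $\{p,\dots,q\}$, where $(p,q)$ is $(1,n)$, $(0,n-1)$ and $(0,n)$, respectively.
After the change of variable, each domino has weight $-uv$ and each uncovered point has weight $u-v$.

Insert the definition of $\beta(S)$, fix $T=\{t_1<\dots<t_k\}$, and sum over $S\supseteq T$.
The dominoes outside $T$ now have weight $+uv$.
So the total weight $c_\ell$ of a stretch of $\ell-1$ points not covered by $T$ satisfies $c_{\ell+1}=(u-v)c_\ell+uv\,c_{\ell-1}$ with $c_0=0$ and $c_1=1$. That is,
\[
  c_\ell=u^\ell-(-v)^\ell\,.
\]
With $t_0=p-1$, the polynomial in question equals
\begin{equation}\label{eq:chains}
  \sum_{T\subseteq[n]}\alpha(T)\;c_{q+1-t_k}\prod_{j=1}^k\big(-uv\,c_{t_j-t_{j-1}-1}\big)\,,
\end{equation}
because the factor $c_0=0$ removes those $T$ whose dominoes overlap or leave $\{p,\dots,q\}$.
(This is the known chain formula for Chow polynomials, see~\cite{FMV}.)

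Lower intervals of $P$ are boolean, so for $t_k=i\geq 1$ we have $\alpha(T)=f_{i-1}\binom{i}{t_1,\,t_2-t_1,\,\dots,\,t_k-t_{k-1}}$.
Grouping by $i$ turns~\eqref{eq:chains} into
\begin{equation}\label{eq:grouped}
  c_{q+2-p}+\sum_{i=1}^n f_{i-1}\,w_i\,c_{q+1-i}\,,
\end{equation}
where, by the product rule for exponential generating functions,
\[
  \sum_{i\geq1}w_i\frac{z^i}{i!}=\frac{B_p}{1-B_1}
  \qquad\text{with}\qquad
  B_p=-uv\sum_{\ell\geq1}c_{\ell-p}\frac{z^\ell}{\ell!}\,.
\]
Summing the series gives $1-B_1=e^{-vz}(u+ve^z)$ and $B_0=-uv\,e^{-vz}(e^z-1)$, and hence
\[
  \frac{B_1}{1-B_1}=\frac{e^{vz}}{u+ve^z}-1\,,\qquad
  \frac{B_0}{1-B_1}=\frac{u}{u+ve^z}-u\,.
\]
For $p=1$, we read off $w_i=L((m+v)^i)$, and~\eqref{eq:grouped} is $u\,\Theta(v,1)+v\,\Theta(v,0)$ by~\eqref{eq:theta}.
For $p=0$, we read off $w_i=uL(m^i)$, which equals $-vL((m+1)^i)$ by~\eqref{eq:shift}.
Split each $c_\ell$ in~\eqref{eq:grouped} into its two terms. Use the first expression for $w_i$ with the powers of $u$, and the second with the powers of $-v$.
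By~\eqref{eq:theta}, the result is $u^{q+2-n}\,\Theta(0,u)-(-v)^{q+2-n}\,\Theta(1,u)$.
\end{proof}

\begin{example}
In Example~\ref{ex:U34}, we find
\begin{align*}
  \Theta(v,1)&=u^2-6uv\,, & \Theta(0,u)&=u^2-10uv+6v^2\,,\\
  \Theta(v,0)&=v^2-6uv\,, & \Theta(1,u)&=6u^2-10uv+v^2\,.
\end{align*}
Since $u+v=1$, Lemma~\ref{lem:formulas} returns $u^2-7uv+v^2$, $u^2-5uv+v^2$ and $(u-v)(u^2-10uv+v^2)$, as it should.
\end{example}

All we need to know about the roots of $\Phi_\ba$ is the following.

\begin{theorem}\label{thm:roots}
There are numbers $0=\sigma_0<\sigma_1<\dots<\sigma_n=1$ such that for all $\ba\in[0,1]^n$,
\[
  \Phi_\ba(v)=n!\prod_{j=1}^n\big(r_j(\ba)-v\big)
  \qquad\text{with}\qquad \sigma_{j-1}\leq r_j(\ba)\leq\sigma_j\,.
\]
These inequalities are strict for $\ba\in(0,1)^n$, and each $r_j$ is weakly increasing in every $a_i$.
\end{theorem}

Its proof is in Section~\ref{sec:proof}. Counting negative factors in the product, we see that
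\begin{gather}
  (-1)^j\,\Phi_\ba(\sigma_j)\geq0\quad\text{for }0\leq j\leq n,\text{ strictly if }\ba\in(0,1)^n\,,\label{eq:at}\\
  (-1)^j\,\Phi_\ba(v)\text{ has the sign of }v-r_j(\ba)\quad\text{for }\sigma_{j-1}<v<\sigma_j\,.\label{eq:between}
\end{gather}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:dual}]
Evaluate the first two formulas of Lemma~\ref{lem:formulas} at $v=\sigma_j$.
Since $u,v\in[0,1]$ and all $h_k\geq0$, both values are nonnegative combinations of numbers $\Phi_\ba(\sigma_j)$ with $\ba\in[0,1]^n$.
So~\eqref{eq:at} gives
\[
  (-1)^j\,\tChow(\sigma_j)\geq0\qquad\text{and}\qquad(-1)^j\,\tChowdual(\sigma_j)\geq0\qquad\text{for }0\leq j\leq n\,.
\]
By Lemma~\ref{lem:signs}, both polynomials have $n$ roots in $[0,1]$.

The second inequality is strict. For $j=0$ and $j=n$ this is~\eqref{eq:ends}, and otherwise the terms with $h_0=1$ contribute $\Phi_{(u,\dots,u)}(\sigma_j)\neq0$.
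Hence the roots of $\tChowdual$ satisfy $\sigma_{j-1}<\rho_j<\sigma_j$.

Now evaluate at $v=\rho_j$.
There $u\,\Theta(0,u)=-v\,\Theta(1,u)$, so the third formula and $u+v=1$ give
\[
  \tChowaug(\rho_j)=u\,\Theta(0,u)=-v\,\Theta(1,u)\,.
\]
We compare $\rho_j$ with $r=r_j(u,\dots,u)$, using monotonicity and~\eqref{eq:between}.
\begin{itemize}
  \item If $r\leq\rho_j$, then $r_j(0,\dots,0,u,\dots,u)\leq\rho_j$ for any number of zeros, so $(-1)^j\Theta(0,u)\geq0$.
  \item If $r>\rho_j$, then $r_j(1,\dots,1,u,\dots,u)>\rho_j$ for any number of ones, so $(-1)^j\Theta(1,u)\leq0$.
\end{itemize}
In both cases $(-1)^j\,\tChowaug(\rho_j)\geq0$.
By~\eqref{eq:ends}, this also holds for $\rho_0=0$ and $\rho_{n+1}=1$.
Lemma~\ref{lem:signs} now shows that $\tChowaug$ has $n+1$ roots in $[0,1]$, and that $\rho_1,\dots,\rho_n$ interlace them.
\end{proof}

\begin{remark}[Eulerian polynomials]
With $x=-v/u$, the series~\eqref{eq:L} is $(1-x)/(1-xe^z)$.
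Hence $\Phi_{(1,\dots,1)}=(1-x)\sum_{k\geq0}(k+1)^nx^k=u^nA_n(x)$, where $A_n$ is the Eulerian polynomial of degree $n-1$.
We see below that $\sigma_1,\dots,\sigma_n$ are the roots of $\Phi_{(1,\dots,1)}$, so $\sigma_1,\dots,\sigma_{n-1}$ correspond to the roots of $A_n$.
The proof thus also shows that $A_n$ interlaces both $\Chow$ and $\Chowdual$ whenever the $h$-vector is positive.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:roots}}\label{sec:proof}

First let $\ba\in(0,1)^n$.
We show by induction that $\Phi_\ba$ has leading term $n!\,(-v)^n$ and $n$ simple roots in $(0,1)$, starting from $L(1)=1$ for $n=0$.
Let $g=\Phi_{(a_1,\dots,a_{n-1})}$ have roots $s_1<\dots<s_{n-1}$, and put $s_0=0$ and $s_n=1$.
Then $g$ has sign $(-1)^{j-1}$ on $(s_{j-1},s_j)$.
The identity
\[
  \frac{\partial}{\partial z}\,\frac1{u+ve^z}=\frac{-ve^z}{(u+ve^z)^2}=v\,\frac{\partial}{\partial v}\,\frac{u}{u+ve^z}
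\]
says that $L(m^{i+1})=v\,\big(uL(m^i)\big)'$ for all $i\geq 0$. Therefore
\[
  \Phi_\ba=(a_n-v)\,g+uv\,g'\,.
\]
This has leading term $n!\,(-v)^n$.
Its sign at $s_j$ is $(-1)^j$, coming from the first summand for $j\in\{0,n\}$ and from the second otherwise.
So $\Phi_\ba$ has exactly one root $r_j(\ba)$ in each interval $(s_{j-1},s_j)$, which completes the induction.

Increasing $a_n$ within $(0,1)$ adds a positive multiple of $g$ to $\Phi_\ba$.
The new polynomial has sign $(-1)^{j-1}$ at the old root $r_j(\ba)$ and still has sign $(-1)^j$ at $s_j$, so its $j$-th root is larger.
As $\Phi_\ba$ is symmetric in the entries of $\ba$, each $r_j$ is strictly increasing in every $a_i$ on $(0,1)^n$.

By continuity of roots, the factorization of $\Phi_\ba$ extends to the closed cube, with $0\leq r_1\leq\dots\leq r_n\leq1$ and each $r_j$ weakly increasing in every $a_i$.
Writing $\bzero=(0,\dots,0)$ and $\bone=(1,\dots,1)$, we obtain $r_j(\bzero)\leq r_j(\ba)\leq r_j(\bone)$, with strict inequalities on the open cube.
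Finally,~\eqref{eq:shift} says that $u\,\Phi_\bzero=-v\,\Phi_\bone$.
Listing the roots of both sides in increasing order gives
\[
  \big(r_1(\bzero),\dots,r_n(\bzero),1\big)=\big(0,r_1(\bone),\dots,r_n(\bone)\big)\,.
\]
We take this list as $(\sigma_0,\dots,\sigma_n)$, so that $\sigma_{j-1}=r_j(\bzero)<r_j(\bone)=\sigma_j$. \qed

\end{document}
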